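\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\artanh}{\operatorname{artanh}}

\title[Subword complexity of P-recursive sequences]{Linear bounds for the subword complexity of P-recursive sequences modulo prime powers, with an application to the three-dimensional Ising model}
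\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an integer sequence satisfy a linear recurrence of order $r$ with polynomial coefficients of degree at most $d$, where $d\ge1$. We prove that modulo $m$ it has at most $m^{r+d+1}(dL)^{\omega(m)}+dL$ different blocks of length $L$, where $\omega(m)$ is the number of primes dividing $m$. The exponent $\omega(m)$ is optimal for every $m$. In particular the parity word has linear subword complexity. This solves a problem of Garrabrant and Pak, whose bound was exponential. The proof shows that the blocks starting in one suitable residue class generate a group of rank at most $r+d$, whatever the modulus. We then apply this rank bound to the zero-field Ising model on the simple cubic lattice. For an explicit dense set of rational couplings, for instance $(1,2^{66},2^{68})$, its pressure is not a D-finite function of the high-temperature variable. No case with rational coupling ratios was known before. The isotropic model is not covered.
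\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Counting blocks of residues}
Write down the terms of an integer sequence modulo $m$ and look at $L$ consecutive entries. How many different patterns appear as the starting point moves?

The \emph{block} of length $L$ at position $s$ of a sequence $a=(a(n))_{n\ge0}$ is $(a(s),\dots,a(s+L-1))$. Let $c_m(a;L)$ be the number of different blocks of length $L$ modulo $m$. As a function of $L$, this is the \emph{subword complexity} of $a\bmod m$. Our sequences are \emph{P-recursive}: they satisfy
\begin{equation}\label{eq:rec}
P_0(n)a(n)+P_1(n)a(n+1)+\dots+P_r(n)a(n+r)=0\qquad(n\ge0)
\end{equation}
with $P_i\in\QQ[n]$ not all zero. Throughout, $d\ge1$ bounds the degrees of the $P_i$. An equivalent condition is that $\sum a(n)x^n$ is \emph{D-finite}, that is, solves a nonzero linear differential equation with polynomial coefficients \cite{Sta80}. We allow values in the ring $\Z_{(m)}$ of rational numbers with denominator prime to $m$.

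The recurrence usually cannot be run modulo $m$, because each step divides by $P_r(n)$. Garrabrant and Pak showed that the parity word of an integer P-recursive sequence nevertheless omits some finite word \cite[Lemma~2]{GP17}. This gives $c_2(a;L)=O((2-\epsilon)^L)$, and they used it to answer a question of Kontsevich on linear groups. They asked for sharper bounds on the maximal growth of $c_2(a;L)$ \cite[\S6.4]{GP17}. We determine this growth for every modulus.

\subsection{A bound for every modulus}
Let $\omega(m)$ be the number of distinct primes dividing $m$.

\begin{theorem}\label{thm:main}
Let $m\ge2$, and let $a$ take values in $\Z_{(m)}$ and satisfy \eqref{eq:rec}. Then for every $L\ge1$
\[
c_m(a;L)\le m^{r+d+1}(dL)^{\omega(m)}+dL .
\]
Conversely, for every $m\ge2$ there is an integer P-recursive sequence with $c_m(a;L)\ge L^{\omega(m)}/m^2$ for all $L$.
\end{theorem}

Thus the complexity is $O(L)$ modulo every prime power. No growth condition is imposed and no prime is excluded. The reduced sequence need not be automatic in the corresponding base (Example~\ref{ex:nonauto}).

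\emph{Where the bound comes from.} We sort the blocks by their starting positions.

\begin{definition}\label{def:window}
Put $Q=m\prod_{p\mid m}p^{\lfloor\log_p(dL)\rfloor}$. The \emph{window} of a position $s$ is its residue class modulo $Q$. The \emph{rank} of a finitely generated abelian group is its least number of generators.
\end{definition}

\begin{theorem}\label{thm:window}
Let $a$ be as in Theorem~\ref{thm:main}, let $L\ge1$ and let $s\ge dL$. The blocks of length $L$ at the positions $s+Qn$, $n\ge0$, generate a subgroup of $(\Z/m)^L$ of rank at most $r+d$.
\end{theorem}

The rank bound depends on neither $L$ nor $m$. To prove it we work in characteristic zero for as long as possible. The recurrence confines the sequences $\binom nj a(n+i)$, with $i$ and $j$ of size at most a multiple of $B=dL$, to a lattice of rank $O(B)$. Modulo $m$ the binomial coefficients have period $Q$, and they separate $B$ consecutive windows. The lattice therefore has $B$ independent copies of our group as a subquotient, so one copy has bounded rank.

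\subsection{The cubic Ising model at rational couplings}
Consider the zero-field Ising model on $\Z^3$, with couplings $J_1,J_2,J_3>0$ along the three axes. Its \emph{pressure} at inverse temperature $\beta$, which is $-\beta$ times the free energy per site, is
\[
\psi=\lim_{\Lambda\nearrow\Z^3}\frac1{|\Lambda|}\log\sum_{\sigma\in\{\pm1\}^\Lambda}\exp\Bigl(\beta\sum_{i=1}^3J_i\sum_{\langle xy\rangle_i}\sigma_x\sigma_y\Bigr).
\]
Here $\Lambda$ runs over cubes and $\langle xy\rangle_i$ over the bonds of $\Lambda$ in direction $i$. The pressure is analytic in $v=\tanh(\beta J_1)$ near $v=0$. On the square lattice, Onsager's formula \cite{Ons44} is D-finite in $v$ whenever the ratio of the couplings is rational. We show that this fails in three dimensions. Write $\ord_p$ for the $p$-adic valuation.

\begin{theorem}\label{thm:ising}
Let $J_1,J_2,J_3$ be positive rational numbers with
\[
\ord_2(J_3/J_2)\ge2\qquad\text{and}\qquad\ord_2(J_2/J_1)\ge\ord_2(J_3/J_2)+64 .
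\]
Then $\psi$ is not D-finite as a function of $v=\tanh(\beta J_1)$.
\end{theorem}

The conditions leave the odd parts of the $J_i$ free, so these triples are dense in $(0,\infty)^3$. In particular they come arbitrarily close to $(1,1,1)$, although that point is not among them. Since the $J_i$ are rational, one may replace $v$ by $e^{-\beta}$ or $\tanh\beta$, which are algebraic functions of $v$.

The hypothesis makes the chains in direction $1$ weakly coupled in the $2$-adic sense, however strong the coupling is in the real sense. Modulo each power of $2$, the expansion about independent chains then terminates and gives a rational function with poles at roots of unity. If $\psi$ were D-finite, Theorem~\ref{thm:window} would bound the odd parts of the orders of these roots (Proposition~\ref{prop:criterion}). The main work is to show that the first pole at a given root is not cancelled by the later terms. For suitable orders we find its exact $2$-adic size, by counting certain lattice trees modulo $16$ (Proposition~\ref{prop:count}).

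\subsection{Comparison with earlier work}
\emph{What is new.} The plan of fixing a window is taken from Shvets \cite{Shv26}. He shows that, once $\alpha-1$ digits are fixed, the states of an automaton for a rational diagonal modulo $p^\alpha$ lie in a group of order $p^{O(\alpha)}$. He then multiplies by the number of windows. His proof uses Vlasenko's $\delta$-polynomials and so needs a rational function. Theorem~\ref{thm:window} gives a statement of the same kind from the recurrence alone, and it bounds the rank of the group as well as its order. The count in Lemma~\ref{lem:dimension} is the usual one for holonomic modules. Setting it against binomial operators recalls the Bernstein inequality in characteristic $p$ \cite{Bav09}.

\emph{Subword complexity.} Rational diagonals are $p$-automatic modulo $p^\alpha$ \cite{DL87}, and automatic sequences have linear complexity \cite{Cob72}. Garrabrant and Pak point out that conjectures of Bombieri and Dwork would extend this to P-recursive sequences of exponential growth, modulo almost all primes \cite[\S6.4]{GP17}. For general P-recursive sequences we know of no bound better than their exponential one. It is also the bound used by Bodart \cite{Bod24}.

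\emph{The Ising model.} Guttmann and Enting proposed poles at roots of unity in anisotropic expansions as a test of solvability \cite{GE96}, and Rechnitzer carried out the test for self-avoiding polygons \cite{Rec06}. Tu located the first pole at each root of unity for the cubic model and expressed its residue through trees with odd degrees \cite{Tu26}. Lemma~\ref{lem:tree}, the threshold $4k-2$ in Proposition~\ref{prop:poles}(a), and Proposition~\ref{prop:poles}(c) are his results. We reprove them in a setting that also gives $2$-adic estimates. Tu deduces that the pressure is not D-finite in several variables, nor in the temperature for generic couplings. His exceptional set may contain all rational ratios, which he leaves open. He also notes that at irrational ratios the change of variable can itself destroy D-finiteness, so rational ratios are the ones that bear on solvability.

Li, Li, Qi and Sun exclude algebraic differential equations when the couplings vary independently. By reduction modulo $2$ they also show that $e^\psi$ is not D-finite in the isotropic case \cite{LLQS26}. As they explain, that does not decide the question for $\psi$. The square-lattice susceptibility was studied modulo powers of $2$ in \cite{GM15}. Even weights are used to truncate an expansion in \cite{GP17,Bod24}, at one fixed modulus. Our argument needs a sequence of moduli tending to infinity, and so it needs the uniformity in Theorem~\ref{thm:window}.

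\section{Preliminaries: shifts, binomials and ranks}\label{sec:prelim}

Let $\Sh$ be the shift, $(\Sh a)(n)=a(n+1)$.

\begin{lemma}\label{lem:dimension}
Let $a$ satisfy \eqref{eq:rec}, and let $I\ge1$ and $B\ge d$. The sequences $n^ja(n+i)$ with $0\le i<I$ and $0\le j<B$ span a $\QQ$-vector space of dimension at most $dI+rB$.
\end{lemma}

\begin{proof}
If $I\le r$ there are at most $rB$ sequences. Let $I>r$ and put $\mathcal L=\sum P_i(n)\Sh^i$. The ring of operators $\QQ[n]\langle\Sh\rangle$ has no zero divisors. Hence the operators $n^j\Sh^i\mathcal L$ with $i<I-r$ and $j<B-d$ are linearly independent. They annihilate $a$, and they lie in the span of the $n^j\Sh^i$ with $i<I$ and $j<B$. The dimension is therefore at most $IB-(I-r)(B-d)\le dI+rB$.
\end{proof}

\begin{lemma}\label{lem:binomial}
Let $B=dL$ and let $Q$ be as in Definition~\ref{def:window}. For $0\le u<B$ there is an integer-valued polynomial $\chi_u$ of degree less than $B$ such that, for $0\le u'<B$ and $n\ge0$, the value $\chi_u(u'+Qn)$ is congruent modulo $m$ to $1$ if $u'=u$ and to $0$ otherwise.
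\end{lemma}

\begin{proof}
The matrix $\bigl(\binom{u'}j\bigr)_{0\le u',j<B}$ is unitriangular. So an integer combination $\chi_u$ of the $\binom xj$, $j<B$, has the required values for $n=0$. For $1\le i<B$ and $p\mid m$ we have $\ord_p\binom{Qn}i\ge\ord_pQ-\ord_pi\ge\ord_pm$. Vandermonde's identity now gives $\binom{u'+Qn}j\equiv\binom{u'}j\pmod m$.
\end{proof}

We use three standard consequences of the Smith normal form. Rank does not increase on passing to a subgroup or a quotient. For a finite abelian group $G$ we have $\rk G^B=B\rk G$. The rows and the columns of a matrix over $\Z/m$ generate isomorphic groups; this also holds for infinitely many rows of fixed length, since repeated rows may be deleted.

\section{Windows and the count}\label{sec:count}

\subsection{Proof of Theorem~\ref{thm:window}}
Consider the matrix whose row $n$ is the block at $s+Qn$ modulo $m$. Its columns are
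\[
C_t=\bigl(a(s+t+Qn)\bmod m\bigr)_{n\ge0}\qquad(0\le t<L).
\]
It suffices to bound the rank of the group $G$ that they generate.

Put $B=dL$, $I=L+B-1$ and $s_0=s-B+1\ge0$. Let $\mathcal M$ be the group generated by the sequences $\binom nja(n+i)$ with $0\le i<I$ and $0\le j<B$. It is finitely generated and torsion free, so its rank is at most $dI+rB$ by Lemma~\ref{lem:dimension}. Define a homomorphism $\rho=(\rho_0,\dots,\rho_{B-1})$ on $\mathcal M$ by
\[
\rho_u(g)=\bigl(g(s_0+u+Qn)\bmod m\bigr)_{n\ge0}.
\]
For $0\le u<B$ and $0\le t<L$, the sequence
\[
g(n)=\chi_u(n-s_0)\,a(n+B-1-u+t)
\]
belongs to $\mathcal M$. By Lemma~\ref{lem:binomial}, $\rho_u(g)=C_t$ and $\rho_{u'}(g)=0$ for $u'\ne u$. Hence $\rho(\mathcal M)$ contains $G^B$, and
\[
B\rk G\le dI+rB=(r+d)B+d(L-1)<(r+d+1)B .
\]
So $\rk G\le r+d$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
The positions below $dL$ give at most $dL$ blocks. The other positions fall into $Q\le m(dL)^{\omega(m)}$ windows, and each window gives at most $m^{r+d}$ blocks by Theorem~\ref{thm:window}. This proves the upper bound.

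For the lower bound, let $p\mid m$ and let $Y_p=\sum y_p(n)x^n\in x\Z[[x]]$ solve $Y_p+Y_p^p=x/(1-x)$. Modulo $p$ the equation reads $Y_p(x)+Y_p(x^p)=x/(1-x)$. So for $n\ge1$ the residue of $y_p(n)$ is $1$ if $\ord_pn$ is even and $0$ if it is odd. Put $a=\sum_{p\mid m}(m/p)y_p$. Its generating series is algebraic, hence D-finite \cite[Theorem~2.1]{Sta80}, and $a\bmod m$ determines every $y_p\bmod p$.

Suppose the blocks of length $L$ at two positions $n'>n\ge1$ agree modulo $m$. Let $p\mid m$ and $j=\ord_p(n'-n)$. If $p^{j+2}\le L$, then some $0\le t<L$ has $\ord_p(n+t)=j+1$. Then $\ord_p(n'+t)=j$ and the blocks differ. Hence $p^j>L/p^2$ for every $p\mid m$, so $n'-n>L^{\omega(m)}/m^2$. \qed

\begin{example}\label{ex:nonauto}
Define $a(0)=1$ and $(n+1)a(n+1)=(2n+1)(n^3-3)a(n)$. Then
\[
a(n)=2^{-n}\binom{2n}n\prod_{j<n}(j^3-3)\in\Z[1/2].
\]
Let $\theta\in\Z_2$ be the cube root of $3$. The numbers $j^2+j\theta+\theta^2$ and $2^{-n}\binom{2n}nn!$ are odd, so $a(n)$ is $\binom\theta n$ times a $2$-adic unit. Thus $a(n)\in\Z$. By Lucas' theorem, $a(2^i)\bmod2$ is the $i$th binary digit of $\theta$. These digits are not eventually periodic, as $\theta$ is irrational. Hence $a\bmod2$ is not $2$-automatic.
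\end{example}

\section{Rank and roots of unity}\label{sec:rank}

Write $\Phi_j$ for the $j$th cyclotomic polynomial. Its roots in $\overline{\F}_2$ have order equal to the odd part of $j$.

\begin{proposition}\label{prop:criterion}
Let the coefficients of $f\in\Z_{(2)}[[q]]$ satisfy \eqref{eq:rec}, and let $h\ge2^{r+d}$ be odd. Let $\Delta$ be a product of polynomials $\Phi_j$ for which $j$ has odd part $h$, and let $\Delta'$ be a product of other cyclotomic polynomials. Suppose that
\[
f\equiv U/\Delta+U'/\Delta'\pmod{2^N}
\]
with $N\ge1$, $U,U'\in\Z_{(2)}[q]$ and $\deg U<\deg\Delta$. Then $U\equiv0\pmod{2^N}$.
\end{proposition}

\begin{proof}
Let $b$ be the coefficient sequence of $\Delta'f$ modulo $2^N$. The polynomial $\Delta$ is self-reciprocal, so $\Delta(\Sh)$ annihilates a tail of $b$. In particular $b$ is eventually periodic, say with period $L$. Suppose that $b$ is not eventually zero.

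Apply Theorem~\ref{thm:window} to $f$ with modulus $2^N$ and block length $L+\deg\Delta'$. The resulting $Q$ is a power of $2$. For large $s$, let $H\ne0$ be the group generated by the tails $\Sh^{s+Qn}b$, $n\ge0$. Each tail is determined by its first $L$ entries, and these are a fixed linear function of a block of $f$. Hence $\rk H\le r+d$.

The elements of $H$ killed by $2$ form a nonzero $\F_2$-space of dimension at most $r+d$. It is stable under $\Sh^Q$ and annihilated by $\Delta(\Sh)$. An eigenvalue of $\Sh^Q$ on it is the $Q$th power of a root of $\Delta$ in $\overline{\F}_2$, so it has order $h$. It also has degree at most $r+d$ over $\F_2$. This gives $h<2^{r+d}$, a contradiction.

So $b$ is eventually zero, which means that $\Delta$ divides $\Delta'U$ modulo $2^N$. The polynomials $\Delta$ and $\Delta'$ are monic and coprime modulo $2$, and $\deg U<\deg\Delta$. Therefore $U\equiv0$.
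\end{proof}

\section{The expansion about independent chains}\label{sec:chains}

\subsection{Hierarchies}
View $\Z^3$ as a family of chains in direction $1$, indexed by $\Z^2$. Give each edge $e$ of $\Z^2$ its own variable $K_e$. In the end $K_e$ will be $\beta J_2$ on horizontal edges and $\beta J_3$ on vertical edges.

A \emph{multigraph} $M$ is a finite nonempty multiset of edges of $\Z^2$. It has $|M|$ edges, of which $n(M)$ are vertical. Write $K^M$ for the corresponding monomial and $M!$ for the product of the factorials of the multiplicities. Let $\partial M$ be the set of vertices of odd degree, and put $j(M)=|\partial M|/2$.

Fix a finite box $\Omega\subset\Z^2$. For $\sigma\in\{\pm1\}^\Omega$ put $\sigma_S=\prod_{x\in S}\sigma_x$ and $V=\sum_eK_e\sigma_e$. Let $\langle\,\cdot\,\rangle$ be the uniform average over $\sigma$. Let $\Pc$ be the Markov operator that independently replaces each $\sigma_x$ by a spin of mean $v\sigma_x$, so that $\Pc\sigma_S=v^{|S|}\sigma_S$. Put $q=v^2$. Up to a scalar, the transfer matrix is $\Pc e^V$. Its leading eigenvalue $e^E$ is determined by
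\begin{equation}\label{eq:eigen}
\Pc e^X=e^{E-V}e^X,\qquad\langle X\rangle=0,
\end{equation}
where $E$ and $X=X(\sigma)$ are power series in the $K_e$ without constant term.

Let $\kappa$ denote joint cumulants for one step of $\Pc$ started at $\sigma$. Taking logarithms in \eqref{eq:eigen} gives
\begin{equation}\label{eq:cumulant}
(1-\Pc)X+E=V+\sum_{l\ge2}\frac1{l!}\,\kappa(\underbrace{X,\dots,X}_{l}).
\end{equation}
If a multigraph $B$ is the sum of $B_1,\dots,B_l$, then
\[
\kappa(\sigma_{\partial B_1},\dots,\sigma_{\partial B_l})=\kappa_{B_1,\dots,B_l}\,\sigma_{\partial B}\qquad\text{with }\kappa_{B_1,\dots,B_l}\in\Z[q].
\]
So \eqref{eq:cumulant} can be solved degree by degree, in the form
\[
X=\sum_{\partial M\ne\emptyset}X_M(q)K^M\sigma_{\partial M},\qquad E=\sum_{\partial M=\emptyset}E_M(q)K^M .
\]

\begin{definition}
Regard repeated edges of $M$ as distinct. A \emph{hierarchy} on $M$ is obtained by splitting $M$ into at least two parts $B$ with $\partial B\ne\emptyset$, and continuing in the same way until only single edges remain. Its \emph{nodes} are $M$ and all the parts. Its \emph{numerator} is the product of the polynomials $\kappa_{B_1,\dots,B_l}$ over all splittings. Its \emph{weight} is the numerator divided by $\prod(1-q^{j(B)})$, taken over the nodes with $j(B)\ge1$.
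\end{definition}

Differentiating \eqref{eq:cumulant} at $K=0$ and iterating shows that the weights of all hierarchies on $M$ add up to $M!\,X_M$ if $\partial M\ne\emptyset$, and to $M!\,E_M$ otherwise. In particular these coefficients do not depend on $\Omega$. At most $|M|-1$ nodes of a hierarchy have more than one edge, and $\ord_2M!\le|M|-1$.

\begin{lemma}\label{lem:hierarchy}
In a hierarchy of nonzero weight:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every node is connected;
\item the numerator is divisible by $2^{j(B)-1}$ for every node $B$ with $j(B)\ge1$;
\item the \emph{slack} $s(B)=|B|-2j(B)+1$ satisfies $0\le s(B')\le s(B)$ for nodes $B'\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one splitting of $B$ into $B_1,\dots,B_l$, and let $d_x$ be the number of sets $\partial B_i$ that contain $x$. Then
\begin{equation}\label{eq:floor}
\sum_x\lfloor d_x/2\rfloor=\sum_ij(B_i)-j(B).
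\end{equation}
We use the formula of Leonov and Shiryaev \cite{LS59}. It expresses a joint cumulant of $l$ products as a sum over the partitions of all their factors whose classes connect the $l$ products. Each partition contributes the product of the cumulants of its classes. By independence, we need only partitions in which each class $\pi$ consists of copies of a single spin. Connectedness gives $\sum_\pi(|\pi|-1)\ge l-1$. It also shows that $B$ is connected if the $B_i$ are, which proves (a).

For a spin of mean $\tau$, the cumulant of order $i+1$ is $i!$ times the coefficient of $z^i$ in $(\tau+\tanh z)/(1+\tau\tanh z)$. The series $\artanh z$ lies in $z+z^2\Z_{(2)}[[z]]$, and so does its inverse $\tanh z$. Since $\ord_2i!\ge\lfloor i/2\rfloor$, a class $\pi$ contributes at least $|\pi|-1-\lfloor|\pi|/2\rfloor$ factors $2$. With \eqref{eq:floor} this gives
\[
\ord_2\kappa_{B_1,\dots,B_l}\ge l-1-\sum_x\lfloor d_x/2\rfloor=(j(B)-1)-\sum_i(j(B_i)-1).
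\]
Summing over the splittings inside a node proves (b), because a single edge has $j=1$.

A connected node has at least $2j(B)-1$ edges, so its slack is nonnegative. Finally
\[
s(B)-\sum_is(B_i)=2\sum_x\lfloor d_x/2\rfloor-(l-1)\ge\sum_\pi(|\pi|-1)-(l-1)\ge0,
\]
which proves (c).
\end{proof}

The high-temperature cluster expansion allows the thermodynamic limit to be taken coefficient by coefficient; see \cite[Chapter~5]{FV17} and \cite{Tu26}. Put $\lambda=J_2/J_1$ and $\mu=J_3/J_2$. The Taylor series of the pressure is then $\log2-\frac12\log(1-q)+f(q)$, where
\begin{equation}\label{eq:f}
f(q)=\sum_M E_M(q)\,\lambda^{|M|}\mu^{n(M)}(\artanh v)^{|M|}.
\end{equation}
The sum runs over the connected multigraphs with $\partial M=\emptyset$, up to translation. Such a multigraph is a union of closed walks, so $|M|$ and $n(M)$ are even.

\subsection{Odd trees}
From now on $h\ge3$ is odd, $k=2h$, and $\zeta\in\overline{\QQ}_2$ is a primitive $k$th root of unity. Thus $\zeta^h=-1$. The ring $W=\Z_2[\zeta]$ is unramified, and $1-\zeta^i$ is a unit in it unless $h\mid i$.

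An \emph{odd tree} is a tree in the graph $\Z^2$ with $2k$ vertices, all of degree $1$ or $3$. It has $k+1$ leaves and $k-1$ trivalent vertices. An edge is \emph{internal} if both its ends are trivalent. For such an edge $e$, let $i(e)\in[2,k-1]$ be the number of leaves on one side of it. The choice of side does not matter in the next formula.

\begin{lemma}[Tu \cite{Tu26}]\label{lem:tree}
For an odd tree $T$, the function $(1-q^k)X_T$ is regular at $\zeta$, with value
\begin{equation}\label{eq:amplitude}
A_T=\frac{(-2)^{k-1}}{(1-\zeta)^2}\prod_{e\text{ internal}}\frac1{(1-\zeta^{i(e)})(1-\zeta^{1-i(e)})}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma(t)$ be the Markov chain of $\Pc$ with $\sigma(0)=\sigma$. Iterating \eqref{eq:eigen} shows that $X_T\sigma_{\partial T}$, as a power series in $v$, is the sum over all times $t_e\ge1$ of the joint cumulant of the $\sigma_e(t_e)$, $e\in T$. As $T$ is a tree, the Leonov--Shiryaev formula has a single term, with one class at each vertex. A leaf $x$ gives $\sigma_xv^t$. A trivalent vertex with times $t_1\le t_2\le t_3$ gives $2\sigma_xv^{t_1+t_2+t_3}(1-q^{-t_1})$. Write $1-q^{-t_1}=-(1-q)\sum_{s=1}^{t_1}q^{-s}$ and sum over the times first. This gives
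\[
X_T=\frac{(-2)^{k-1}}{(1-q)^k}\sum_{(s_x)}\ \prod_xq^{-s_x}\prod_eq^{\max_{x\in e}s_x},
\]
with one variable $s_x\ge1$ for each trivalent vertex.

Root $T$ at a leaf and sum from the other leaves towards the root. An edge leading to a leaf contributes $q^s$, where $s$ is the variable at its other end. For $i\ge2$,
\[
\sum_{s'\ge1}q^{\max(s,s')-s'}q^{is'}=\frac{q^{i-1}}{1-q^{i-1}}\,q^s+\frac{1-q}{(1-q^i)(1-q^{1-i})}\,q^{is}.
\]
By induction, a branch with $i<k$ leaves contributes a polynomial in $q^s$ of degree $i$, without constant term and with coefficients regular at $\zeta$. Each of its internal edges multiplies the leading coefficient by the second fraction above. At the vertex next to the root we sum a polynomial of degree $k$ in $q^s$ over $s\ge1$. Only its leading term, which gives $q^k/(1-q^k)$, has a pole at $\zeta$. There are $k-2$ internal edges, and \eqref{eq:amplitude} follows.
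\end{proof}

\subsection{Principal parts}
Substitute $q=\zeta(1+4y)$. The only root of unity with $|y|_2\le1$ is $\zeta$. So a rational function $g$ over $\QQ_2(\zeta)$ whose finite poles are roots of unity has a Laurent expansion $\sum g_iy^i$ with $g_i\to0$. Put
\[
\nu(g)=\min_i\ord_2g_i,\qquad g^-=\sum_{i<0}g_iy^i .
\]
Then $\nu$ is a valuation by Gauss's lemma, it is nonnegative on $W[q]$, and $\nu(g^-)\ge\nu(g)$. The value of $\nu(1-q^j)$ is $0$ if $h\nmid j$, it is $1$ if $j$ is an odd multiple of $h$, and it is $2+\ord_2j$ if $k\mid j$.

We only consider multigraphs with $|M|\le6k$. In a hierarchy of nonzero weight all nodes then have $j(B)\le3k$, so each factor of the denominator has $\nu\le4$. Hence
\begin{equation}\label{eq:crude}
\nu(X_M)\ge-5|M|,\qquad\nu(E_M)\ge-5|M| .
\end{equation}

\begin{lemma}\label{lem:Xpoles}
Suppose $|M|\le6k$ and $X_M^-\ne0$. Put $t=|M|-(2k-1)$. Then
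\begin{equation}\label{eq:long}
|M|\ge2k-1,\qquad|M|+2n(M)\ge3k-2,
\end{equation}
and $\nu(X_M^-)\ge k-17-49t$. If $t=0$, then $M$ is an odd tree.
\end{lemma}

\begin{proof}
Consider any hierarchy whose weight has a pole at $\zeta$. It has a node $B_0$ with $j(B_0)\ge k$. This node is connected and has at least $2k$ vertices. Take a spanning tree of $B_0$, and let $u$ be the number of remaining edges of $B_0$. Then $|B_0|\ge2k-1+u$. This gives the first inequality and the assertion for $t=0$.

The spanning tree has at least $2k-2u$ vertices of odd degree. A tree in $\Z^2$ with $g$ vertices of degree $3$ or $4$ has $2g+2$ vertices of odd degree, and each of the $g$ vertices meets a vertical edge. So $2n(B_0)\ge k-u-1$. Adding the two inequalities gives the second part of \eqref{eq:long}.

Call a node $B$ \emph{special} if $h\mid j(B)$. We claim that there are at most $12t+4$ special nodes. If $t\ge k-2$, this follows from $|M|-1\le3t+2$. Let $t\le k-3$, so that $|M|<3(k-1)$. A special node has at least $k-1$ edges, so no three of them are pairwise disjoint. They are therefore covered by two chains under inclusion. Adding an edge changes $j$ by at most $1$, so $j(M)\ge k-t$ and $s(M)\le3t$. A special node thus has $j(B)\in\{h,2h\}$ and, by Lemma~\ref{lem:hierarchy}(c), $0\le s(B)\le3t$. This leaves at most $2(3t+1)$ values for $|B|$. The nodes of a chain have different sizes, which proves the claim.

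By Lemma~\ref{lem:hierarchy}(b), the weight has $\nu\ge k-1-4(12t+4)$. Finally $M$ has at least $2k-1$ distinct edges, so $\ord_2M!\le t$.
\end{proof}

The next proof uses the stationarity of the Rayleigh quotient, as in Wigner's $2n+1$ rule of perturbation theory.

\begin{proposition}\label{prop:poles}
Let $\partial M=\emptyset$ and $|M|\le6k$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E_M^-=0$ unless $|M|\ge4k-2$ and $|M|+2n(M)\ge6k-4$.
\item $\nu(E_M^-)\ge2k-34-49\bigl(|M|-(4k-2)\bigr)$.
\item If $|M|=4k-2$, then $(1-q^k)E_M$ is regular at $\zeta$. Its value there is $\sum A_TA_{T'}$, taken over the ordered pairs of odd trees with the same vertex set and with $T+T'=M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\Omega$ containing $M$, put $K_e=2^{49}z_e$, and discard all terms of degree greater than $6k$ in the $z_e$. Let $\Rc$ be the ring of series in which the coefficient of each $z^{M'}\sigma_S$ has $\nu\ge0$. It is preserved by $\Pc$ and by averaging. If $Y\in4\Rc$ has no term of degree zero, then $e^Y-1$ and $\log(1+Y)$ lie in $Y\Rc$.

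Let $X^-$ be obtained from $X$ by taking principal parts of the coefficients. By \eqref{eq:crude}, the series $V,E,X,X^-$ lie in $4\Rc$. Let $\mathcal I\subset\Rc$ be the ideal generated by the monomials $z^{M'}$ for which $M'$ satisfies \eqref{eq:long}. By Lemma~\ref{lem:Xpoles},
\[
X^-\in2^\theta\mathcal I,\qquad\theta=k-17+49(2k-1).
\]
Put $\varphi=e^{X-X^-}$ and $\delta=e^X-\varphi\in2^\theta\mathcal I$. The series
\[
E^+=\log\frac{\langle\varphi\,\Pc\varphi\rangle}{\langle\varphi^2e^{-V}\rangle}
\]
has coefficients regular at $\zeta$. The operator $\Pc-e^{E-V}$ is symmetric and annihilates $e^X$. Hence
\[
E^+-E=\log\left(1+\frac{\langle\delta\,(\Pc-e^{E-V})\delta\rangle}{e^E\langle\varphi^2e^{-V}\rangle}\right)\in2^{2\theta}\mathcal I^2 .
\]
Taking principal parts proves (a) and (b).

The part of $\delta$ of degree $2k-1$ is $\sum_TX_T^-K^T\sigma_{\partial T}$, summed over odd trees. The part of $E-E^+$ of degree $4k-2$ is therefore
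\[
(1-q^k)\sum_{\partial T=\partial T'}X_T^-X_{T'}^-K^{T+T'} .
\]
Here $\partial T$ is the vertex set of $T$. Now (c) follows from Lemma~\ref{lem:tree}.
\end{proof}

\section{Trees with one defect}\label{sec:trees}

We now find the exact valuation of the first pole. Put $w_T=A_T/2^{k-3}$.

\begin{proposition}\label{prop:count}
Let $h=2^i+3$ with $i\ge3$, and let $\mu\in\QQ^\times$ have $\ord_2\mu\ge2$. Then
\[
\ord_2\sum_{(T,T')}w_Tw_{T'}\,\mu^{n(T)+n(T')}=k\ord_2\mu+3,
\]
where the sum is over ordered pairs of odd trees with the same vertex set, up to translation.
\end{proposition}

Throughout this section $h$ has this form, so $k\ge22$.

\subsection{Balanced edges and defects}
Call an edge of an odd tree \emph{balanced} if it has $h$ leaves on one side and $h+1$ on the other.

\begin{lemma}\label{lem:balanced}
We have $w_T\in W$, and $w_T$ is a unit if and only if $T$ has two balanced edges.
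\end{lemma}

\begin{proof}
In \eqref{eq:amplitude} a balanced edge contributes valuation $-1$ and every other internal edge a unit. So $\ord_2w_T$ is $2$ minus the number of balanced edges. The smaller sides of two distinct balanced edges cannot be nested, since there are no vertices of degree $2$. They cannot contain all $2h+1$ leaves between them either, so they are disjoint. As $3h>2h+1$, there are at most two balanced edges.
\end{proof}

A \emph{defect} of $T$ is a leaf whose edge is vertical, or a trivalent vertex with two vertical edges. Every other vertex that meets a vertical edge has both horizontal edges. Counting the ends of vertical edges gives
\begin{equation}\label{eq:defects}
2n(T)=k-1+\#\{\text{defects}\}.
\end{equation}
Since $k$ is even, $n(T)\ge k/2$, with equality exactly when there is one defect.

A \emph{segment} of $T$ is a component that remains after deleting the vertical edges. Its \emph{size} is its number of vertices. A \emph{fork} is a segment of size $5$.

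\begin{lemma}\label{lem:shape}
Let $T$ have one defect. The segment of the defect has size $1$ or $2$, the other segments have size $3$, $4$ or $5$, and there is at most one fork. If there is no fork, each nonempty row of $T$ is a single segment. Otherwise three legs leave the fork, each with one segment in every row that it meets. Two legs leave in the same direction, and the first vertex of one of them is the defect. The third, the \emph{stem}, leaves from the centre in the opposite direction.
\end{lemma}

\begin{proof}
Suppose two vertical edges leave one segment in the same direction. Their far ends lie in different segments, as $T$ has no cycle. They cannot be at distance $1$, for then both far ends would be defects. If they are at distance $2$, one far end is the defect and the other is joined to the site between them.

It follows that the horizontal neighbour of a trivalent defect is a leaf. So the segment of the defect has size $1$ or $2$. In any other segment the two ends are leaves, and the vertical edges at the interior vertices point alternately up and down. Four interior vertices would require a defect both above and below, so the size is at most $5$.

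A fork is joined to the defect by one of its two outer vertical edges. If there were two forks, one would lie above the defect and one below. The horizontal edge of the defect points away from the centres of both. Their other outer edges would then end at the same site and close a cycle.

Segments of size $1$ or $3$ have one vertical edge. Segments of size $2$ or $4$ have one edge up and one down. This gives the stated shapes.
\end{proof}

Suppose there is a fork. After reflections and a translation, its centre is $(0,0)$, the two parallel legs go up, and the defect is $(-1,1)$; see Figure~\ref{fig:tree}. In row $1$, the left segment occupies the columns $\{-1\}$ or $\{-2,-1\}$, and the right one occupies $\{0,1,2\}$ or $\{0,1,2,3\}$. If both legs continue, they enter row $2$ in columns $-1$ and $2$.

From then on, a leg that enters a row in column $x$ occupies $x-1,x,x+1$. Either it ends there, or it also occupies $x\pm2$ and enters the next row in column $x\pm1$. We call the second possibility a \emph{step}. The \emph{gap} between the entry columns of the two legs is always odd and at least $3$.

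\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \a/\b/\y in {-1/1/-1,-2/2/0,-2/-1/1,0/3/1,-2/0/2,1/4/2,1/4/3,1/3/4}{
  \draw (\a,\y)--(\b,\y);
  \foreach \x in {\a,...,\b}{\fill (\x,\y) circle[radius=2.6pt];}}
\foreach \x/\y in {0/-1,-1/0,1/0,-1/1,2/1,3/2,2/3}{\draw (\x,\y)--++(0,1);}
\draw (-1,1) circle[radius=7pt];
\end{tikzpicture}
\caption{A tree with one defect (circled). The fork is the second row from the bottom. In the notation of Section~\ref{subsec:proof-count} it has $(a,b,c)=(0,2,0)$.}\label{fig:tree}
\end{figure}

\begin{lemma}\label{lem:unique}
Two odd trees with one defect each and the same vertex set are equal.
\end{lemma}

\begin{proof}
All degrees are odd. Working down each column, we see that the horizontal edges in the rows at or above a given height determine all vertical edges meeting those rows. In particular it suffices to recover the segments.

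A tree has a fork exactly when some row has at least $5$ vertices. Without a fork, the segments are the rows. So let $T$ have a fork in the position described above, and let $T'$ have the same vertex set. The rows of $T$ below row $0$ have at most $4$ vertices. A row above row $1$ has at least $6$ vertices if it meets both legs, and at most $4$ otherwise.

Suppose the parallel legs of $T'$ go down. Its fork is then the highest row with at least $5$ vertices, so it is row $0$ or row $1$. The rows above row $1$ are single segments in both trees. If the fork of $T'$ is row $0$, then row $1$ has at most $4$ vertices. It splits as $1+3$ in $T$ and is the top row. But the top row of $T'$ ends its stem and has $3$ vertices. If the fork of $T'$ is row $1$, then the edge of $T'$ to row $2$ leaves from the middle of its five vertices. In $T$ this row splits as $1+4$ or $2+3$, and the edge leaves from the fourth or the second vertex. This contradicts the first paragraph.

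So the parallel legs of $T'$ go up, and its fork is row $0$. Row $1$ is one of the intervals $[-1,2]$, $[-1,3]$, $[-2,2]$, $[-2,3]$. This determines the side of the defect and the two segments, except in the case $[-2,2]$. In that case only the leg of the defect continues. The higher rows are then single segments, so they determine the edge to row $2$ and hence the side.

In a higher row that meets both legs, no site is at distance $2$ from both entry columns, because the gap is odd. The entry columns and the vertex set therefore determine the segments and the next entry columns. Induction gives $T=T'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}\label{subsec:proof-count}
The exponent $n(T)+n(T')$ is even, since $\partial(T+T')=\emptyset$. By \eqref{eq:defects} it equals $k$ if both trees have one defect, and otherwise it is at least $k+2$. As $\ord_2\mu^2\ge4$, Lemmas~\ref{lem:balanced} and~\ref{lem:unique} reduce the proposition to
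\begin{equation}\label{eq:goal}
\ord_2\sum_Tw_T^2=3,
\end{equation}
where $T$ runs over the trees with one defect up to translation. We compute this sum modulo $16$. Note that $w_T$ depends only on the abstract tree, and so not on the directions of the steps.

Suppose there is no fork, or one of the parallel legs ends in its first row. Then at least $(2k-20)/4\ge4$ segments of size $4$ are alone in their rows. Each has two independent choices of direction. These trees therefore contribute a multiple of $16$.

Each remaining tree has four distinct reflections, exactly one of which is in the position of Figure~\ref{fig:tree}. Let $a$ and $b$ be the numbers of steps of its left and right legs from row $2$ on, and let $c$ be the number of steps of its stem. The fork has $5$ vertices, and the legs have $5+4a$, $7+4b$ and $3+4c$. Hence
\[
a+b+c=h-5,
\]
which is even. The three branches at the centre of the fork have $2a+4$, $2b+5$ and $2c+2$ leaves. Every other trivalent vertex is adjacent to a leaf. So the internal edges along a branch with $l$ leaves cut off $2,3,\dots,l$ leaves.

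If $w_T$ is not a unit, the four reflections contribute a multiple of $16$. By Lemma~\ref{lem:balanced}, $w_T$ is a unit exactly when some branch has at least $h+1$ leaves. Using the parity of $a+b+c$, this means
\[
|a-b|\ge c+2\qquad\text{or}\qquad c\ge a+b+4 .
\]
The stem can be chosen in $2^c$ ways, so the second case contributes a multiple of $16$.

In the first case put $n=\min(a,b)$. During the first $n$ steps the legs move together. At gap $3$ both must move outwards, to gap $5$. At a larger gap all four moves are allowed: one increases the gap by $2$, one decreases it by $2$, and two preserve it. In the row where the shorter leg ends, the longer leg has one choice if the gap is $3$ and two choices otherwise. Let $u_n$ count all the choices so far. Modulo $2$ we may discard the moves that preserve the gap and the paths that do not return to gap $3$. So $u_n$ is congruent modulo $2$ to the number of Dyck paths with $n$ steps. All later steps are free, and the number of trees with parameters $(a,b,c)$ is
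\[
4\cdot2^c\cdot2^{|a-b|-1}u_n .
\]
This is a multiple of $16$ unless $c=0$ and $|a-b|=2$. In that case $n=(h-7)/2=2^{i-1}-2$. The Catalan number of index $2^{i-2}-1$ is odd, so $u_n$ is odd. Thus
\[
\sum_Tw_T^2\equiv8(w_1^2+w_2^2)\pmod{16},
\]
where the units $w_1$ and $w_2$ belong to the trees whose branches have $(h-3,h+2,2)$ and $(h+1,h-2,2)$ leaves. By \eqref{eq:amplitude} and $\zeta^h=-1$,
\[
\frac{w_1}{w_2}=\frac{(1-\zeta^{h-2})(1-\zeta^{3-h})}{(1-\zeta^{h+2})(1-\zeta^{-1-h})}=\frac{(1+\zeta^{-2})(1+\zeta^3)}{(1+\zeta^2)(1+\zeta^{-1})}=\zeta-1+\zeta^{-1}.
\]
So $w_1+w_2=(\zeta+\zeta^{-1})w_2$ is a unit. Since $w_1^2+w_2^2\equiv(w_1+w_2)^2\pmod2$, this proves \eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{thm:ising}}\label{sec:proof-ising}

Put $\ell=\ord_2\lambda$ and $\varepsilon=\ord_2\mu$, so that $\varepsilon\ge2$ and $\ell\ge\varepsilon+64$. We have $M!\,E_M\in\Z[[q]]$ and $\artanh v\in\Z_{(2)}[[v]]$. So the term of \eqref{eq:f} indexed by $M$ lies in $2^{(\ell-1)|M|}\Z_{(2)}[[q]]$, and in particular $f\in\Z_{(2)}[[q]]$.

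Suppose that $\psi$ is D-finite in $v$. Then so is $f(v^2)$, and the coefficients of $f$ satisfy a recurrence \eqref{eq:rec}. It may be taken over $\QQ$ because they are rational. Choose $h=2^i+3\ge2^{r+d}$ with $i\ge3$, and put $k=2h$ and $N=6k(\ell-1)$.

\emph{A rational approximation.} The duplication formula gives
\[
\artanh v=\frac12\artanh\frac{2v}{1+q}=\frac v{1+q}\sum_{j\ge0}\frac1{2j+1}\Bigl(\frac{4q}{(1+q)^2}\Bigr)^j .
\]
Truncating the sum and squaring, we obtain $\eta\in\Z_{(2)}[q,(1+q)^{-1}]$ with $\eta\equiv(\artanh v)^2\pmod{2^N}$. Since $1+\zeta$ is a unit, $\eta$ is regular at $\zeta$, $\nu(\eta)\ge0$, and $\eta(\zeta)$ is a unit. Now
\[
f\equiv g\pmod{2^N},\qquad g=\sum_{|M|\le6k}E_M\,\lambda^{|M|}\mu^{n(M)}\eta^{|M|/2}.
\]

\emph{The rank bound makes the principal part small.} The denominator of $g$ is a product of polynomials $\Phi_j$ with $j\le3k=6h$. The indices with odd part $h$ are $h$, $2h$ and $4h$, and each occurs at most $6k$ times. Take $\Delta=(\Phi_h\Phi_{2h}\Phi_{4h})^{6k}$, and let $\Delta'$ be the product of the other factors. These two monic polynomials are coprime modulo $2$. So $g=U/\Delta+U'/\Delta'$ with $U,U'\in\Z_{(2)}[q]$ and $\deg U<\deg\Delta$. Proposition~\ref{prop:criterion} gives $\nu(U)\ge N$. Since $\Delta$ divides $(1-q^{4h})^{6k}$, we have $\nu(\Delta)\le24k$. Hence
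\begin{equation}\label{eq:small}
\nu(g^-)=\nu\bigl((U/\Delta)^-\bigr)\ge N-24k=(6\ell-30)k .
\end{equation}

\emph{The trees give its exact size.} By Proposition~\ref{prop:poles}(a), the terms of $g$ with $|M|<4k-2$ are regular at $\zeta$. We have $1-q^k=-4ky+O(y^2)$. So by Proposition~\ref{prop:poles}(c), the terms with $|M|=4k-2$ have total principal part
\[
-\frac{2^{2k-6}\lambda^{4k-2}\eta(\zeta)^{2k-1}}{4ky}\sum_{(T,T')}w_Tw_{T'}\mu^{n(T)+n(T')}.
\]
By Proposition~\ref{prop:count} and $\ord_2(4k)=3$, its valuation is exactly
\[
\nu_0=2k-6+(4k-2)\ell+k\varepsilon .
\]
Any other term with a pole has $|M|=4k-2+2t$ with $t\ge1$, and $n(M)\ge k-1-t$ by Proposition~\ref{prop:poles}(a). By part (b), its principal part has valuation at least
\[
2k-34-98t+(4k-2+2t)\ell+(k-1-t)\varepsilon\ \ge\ \nu_0+t(2\ell-2\varepsilon-126)\ >\ \nu_0 .
\]
Therefore $\nu(g^-)=\nu_0<(4\ell+\varepsilon+2)k$. As $2\ell>\varepsilon+32$, this contradicts \eqref{eq:small}. \qed

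\section{Open questions}\label{sec:questions}

\begin{enumerate}[label=\arabic*.]
\item \emph{The isotropic model.} Is the pressure D-finite when $J_1=J_2=J_3$? No direction is then $2$-adically weak, and the expansion of Section~\ref{sec:chains} does not truncate.
\item \emph{Small ratios.} We have not tried to optimize the constant $64$. The expansion already truncates for the couplings $(1,2,2)$. There, however, the powers of $\mu$ no longer single out the trees with one defect. Can the valuation of the first pole still be found?
\item \emph{Exponential growth.} The sequence in Example~\ref{ex:nonauto} grows faster than exponentially. If an integer P-recursive sequence grows at most exponentially, is it $p$-automatic modulo every $p^\alpha$?
\item \emph{Dependence on the modulus.} For fixed $r$ and $d$, what is the least exponent that can replace $r+d+1$ in Theorem~\ref{thm:main}?
\end{enumerate}

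\section*{Use of AI tools}
This paper was written by Claude (Anthropic). Its proofs use no computer calculation.

\end{document}
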